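\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}

\title{The Threshold for Quasiperiodic Dynamics in Bose--Einstein
Condensates in Deep Lattices and Superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standing waves of an attractive condensate in a periodic lattice obey a
parametrically forced Duffing equation. For a lattice of depth $\lambda^2$,
van Noort, Porter, Yi and Chow found invariant tori with frequencies of
constant type above a threshold of order $\lambda\log\lambda$. We determine the
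true threshold. If the highest points of the lattice are nondegenerate maxima,
it is $\lambda\Omega_*+o(1)$, with an explicit constant $\Omega_*$. Every
Diophantine frequency above it belongs to a KAM torus. Below it there is no
invariant torus around the origin, whatever its regularity or rotation number,
except possibly tori that enclose an exponentially small area. For an arbitrary
smooth lattice the same holds with error $o(\lambda)$.
\end{abstract}

\noindent\textbf{Keywords:} Hamiltonian dynamics, Bose--Einstein condensates,
KAM theory, converse KAM theory, adiabatic invariants

\section{Introduction}

The spatial profile of a condensate in an optical lattice may be regular or
irregular, depending on its amplitude. Van Noort, Porter, Yi and Chow
\cite{NPYC} proved that attractive condensates have quasiperiodic profiles of
large amplitude at every lattice depth. Their phase portraits show the
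corresponding tori surrounding a chaotic sea. The present paper finds where the
tori end.

Section \ref{results} describes the result and earlier work. Section
\ref{setup} introduces the equation and the constant $\Omega_*$. The theorem is
stated in section \ref{main}, where it is also applied to lattices and
superlattices. It is proved in section \ref{proof}, and section \ref{conc}
concludes.

\subsection{Methodology and results}\label{results}

The equation is $R''+2z_2(s)R+4z_4R^3=0$, with $z_2$ of period one and $z_4>0$.
Equations of this type have invariant tori near infinity \cite{DZ,Levi}, even
for rough coefficients \cite{Yuan,Lai}. These results do not say how far inward
the tori extend. The main theorem of \cite{NPYC}, which rests on \cite{CNY},
gives a torus of large frequency $\omega$ of constant type if $z_2$ is analytic
and bounded on a strip by a multiple of $\omega^2/\log^2\omega$.

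For large $z_2$ the equation describes a slowly modulated double well, and the
closest earlier work is in adiabatic theory. Arnol'd's theorem on perpetual
adiabatic invariance \cite{Arn,Nei81} gives tori at a fixed distance from the
region swept by the separatrix. For analytic lattices, the existence half of
our theorem with error $o(\lambda)$ is essentially an instance of it. The swept
region is the accepted leading-order description of the chaotic sea \cite{EE}.
Motion in it has been analysed with formulas for separatrix crossing at nonzero
speed \cite{CET,Nei86,NST,NSTV}.

This leaves an unbounded range of frequencies undecided, because the last tori
graze the separatrix at the moment when it stops moving. We reduce that range
to an interval whose length tends to zero. We know of no earlier result of this
precision.

For existence, we use the polar angle as time, a device taken from
\cite{Arn,Levi}, and average with weights adapted to the separatrix. For
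nonexistence we begin, as in Mather's converse KAM theory \cite{Mat}, with a
version of Birkhoff's graph theorem. It leads to the conclusion that every
orbit on a torus below the threshold must pass exceptionally close to the
saddle in both the past and the future. We then show, by a monodromy argument,
that in the limit only countably many phases allow this.

\section{Physical Background}\label{setup}

A cigar-shaped attractive condensate is modelled by the Gross--Pitaevskii
equation
\[
i\hbar\Psi_{\mathsf t}=-\frac{\hbar^2}{2m}\Psi_{\mathsf{xx}}
+g|\Psi|^2\Psi+V(\mathsf x)\Psi,\qquad g<0 .
\]
Let $V$ have period $T_0$ and put $s=\mathsf x/T_0$. Standing waves
$\Psi=R(s)e^{-i\mu\mathsf t}$ satisfy
\begin{equation}\label{duff}
R''+2z_2(s)R+4z_4R^3=0,\qquad
z_2=\frac{mT_0^2}{\hbar^2}(\hbar\mu-V),\quad z_4=-\frac{mgT_0^2}{2\hbar^2}.
\end{equation}
We separate the depth of the lattice from its shape by writing
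$-2z_2=\lambda^2q$. With $\eps=1/\lambda$, $t=\lambda s$ and
$R=\lambda x/(2\sqrt{z_4})$, equation \eqref{duff} becomes
\begin{equation}\label{sys}
\dot x=y,\quad \dot y=q(s)x-x^3,\quad s=\eps t,\qquad
H=\tfrac12y^2-\tfrac12q(s)x^2+\tfrac14x^4 .
\end{equation}

Freeze $q$ at a value $a$. For $h>0$ the level $H=h$ is a closed orbit around
the origin. Let $A(h,a)$ be the area it encloses and $T=A_h$ its period. As
$h\downarrow0$, the area decreases to $\Sigma(a)=\frac83\max(a,0)^{3/2}$, which
for $a>0$ is the area of the figure-eight separatrix. For $k\ge\Sigma(a)$, let
$h_0(k,a)\ge0$ be the level of area $k$, and let $\nu(k,a)=1/T$ be its
frequency, understood as a limit when $h_0=0$. Formula \eqref{AT} below shows
that $\nu$ is continuous, and strictly increasing in $k$. Define
\[
q_*=\max q,\qquad A_*=\Sigma(q_*),\qquad
\Omega(k)=\int_0^1\nu(k,q(s))\,ds\quad(k\ge A_*),\qquad
\Omega_*=\Omega(A_*).
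\]

\section{Main Result}\label{main}

By an \emph{invariant torus} we mean a Jordan curve $\Gamma_0$ that surrounds
the origin and is invariant under the Poincar\'e map of \eqref{sys}, together
with its images $\Gamma_s$ under the flow. No smoothness is assumed. Its
\emph{frequency} $\omega$ is the mean number of turns about the origin per
lattice period; lemma \ref{graph} shows that this is well defined. It is a
\emph{KAM torus} if the Poincar\'e map on it is conjugate to rotation by
$\omega$. It is \emph{central} if $x^2<q_*/4$ everywhere on it.

We write $\omega\in DC(\gamma,\tau)$ if $|n\omega-p|\ge\gamma n^{-\tau}$ for all
integers $n\ge1$ and $p$. We call $q$ \emph{nondegenerate} if $q_*<0$, or if
$q_*>0$ and $q''\ne0$ wherever $q=q_*$. This condition is open and dense.

\begin{thm}\label{t:main}
Let $q\in C^\infty(\mR/\mZ)$ be nonconstant and let $\tau>1$. There is a function
$e(\lambda)=o(\lambda)$ such that the following hold for all large $\lambda$.
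\begin{enumerate}
\item[(a)] Every $\omega\in DC(1/\log\lambda,\tau)$ with
$\omega\ge\lambda\Omega_*+e(\lambda)$ is the frequency of a noncentral KAM torus.
\item[(b)] Every noncentral invariant torus has frequency
$\omega\ge\lambda\Omega_*-e(\lambda)$.
\end{enumerate}
If $q$ is nondegenerate, one can take $e(\lambda)\to0$, and in (a) one can take
$e(\lambda)=C(\log\lambda)^{-1/2}$.
\end{thm}

The complement of $DC(\gamma,\tau)$ has measure $O(\gamma)$ in each unit
interval. For nondegenerate $q$ we therefore obtain
\[
\inf\{\text{frequencies of noncentral invariant tori}\}-\lambda\Omega_*
\longrightarrow0\qquad(\lambda\to\infty).
\]
Lemma \ref{limit} also locates the tori. If $\omega/\lambda\to\Omega(k)$ along
a sequence of noncentral tori, then the enclosed area tends to $k$, and
$H-h_0(k,q(s))\to0$ uniformly on them.

\begin{rem}
When $q$ changes sign the origin can be elliptic, which is why central tori are
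set aside. They enclose area $O(e^{-c\lambda})$. Indeed, on an interval where
$q\ge q_*/2$ their orbits solve $\ddot x=(q-x^2)x$ with $q-x^2\ge q_*/4$. By the
maximum principle, $(x,y)$ is exponentially small in the middle of that
interval.
\end{rem}

The existence proof also gives a statement that is uniform in the lattice.

\begin{cor}\label{cor}
Given $d,\gamma>0$ and $\tau>1$, there is $\omega_0$ with the following
property. If $\omega\in DC(\gamma,\tau)$, $\omega\ge\omega_0$, and $z_2$ is
analytic with $|z_2|\le6\omega^2$ on $|\operatorname{Im}s|\le2d$, then
\eqref{duff} has a KAM torus of frequency $\omega$.
\end{cor}

In the notation of \cite{NPYC}, where $\omega\approx0.1583\,M^{1/3}$, this
replaces the hypothesis $\|z_2\|\le\delta M^{2/3}/\log^2M$ by
$\|z_2\|\le0.15\,M^{2/3}$. Unlike \cite{NPYC}, we do not compute how large $M$
must be.

\subsection{Example 1: Periodic Lattices}

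The profile $q=\cos2\pi s$ is nondegenerate. The proofs are unchanged if a
constant tending to zero is added to it, provided $\Omega_*$ is computed for
the shifted profile. They therefore cover a fixed chemical potential, as in the
equation $R_{\mathsf{xx}}=(1+V_1\cos\mathsf x)R-R^3$ simulated in \cite{NPYC}.
As $V_1\to\infty$, the tori at the threshold meet the section $\mathsf x=0$ in
curves asymptotic to the frozen figure eight, which extends to
$|R|\sim\sqrt{2V_1}$ and $|R_{\mathsf x}|\sim V_1/\sqrt2$.

\subsection{Example 2: Periodic Superlattices}

Let $q=\cos2\pi n_1s+v\cos2\pi n_2s$ with integers $0<n_1<n_2$. At a degenerate
critical point, the Wronskian of $\sin2\pi n_1s$ and $\sin2\pi n_2s$ vanishes.
This happens at finitely many points, and each allows at most one value of $v$.
So the threshold is $\lambda\Omega_*+o(1)$ for all but finitely many $v$.
Several maxima of equal height are allowed.

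\section{Proof of the main result}\label{proof}

Put $L=\log\lambda$. We write $f\asymp g$ if $f/g$ lies between two positive
constants. If $q_*>0$, rescaling $\lambda$ lets us assume $q_*=1$.

\subsection{Polar coordinates and the frozen system}

Let $x=\sqrt{2r}\sin\theta$ and $y=\sqrt{2r}\cos\theta$. For $q=a$ we have
$H=rD+r^2\sin^4\theta$, where $D=\cos^2\theta-a\sin^2\theta$. On the level
$H=h>0$,
\[
\dot\theta=W:=\sqrt{D^2+4h\sin^4\theta},\qquad r=\frac{2h}{D+W},\qquad
r_h=\frac1W,\qquad r_a=\frac{r\sin^2\theta}{W}=\frac{1-D/W}{2\sin^2\theta}.
\]
Hence
\begin{equation}\label{AT}
A=\int_0^{2\pi}r\,d\theta,\qquad T=\int_0^{2\pi}\frac{d\theta}{W},\qquad
-T_h=\int_0^{2\pi}\frac{2\sin^4\theta}{W^3}\,d\theta>0 .
\end{equation}
Where $H>0$, we may use $\theta$ as time in \eqref{sys}. With
$r=r(\theta,h,q(s))$, this gives the Hamiltonian system
\begin{equation}\label{slow}
ds/d\theta=\eps r_h,\qquad dh/d\theta=-\eps r_s .
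\end{equation}

Until the end of section \ref{exist} we treat two settings together. In the
\emph{singular setting}, $q$ is fixed and nondegenerate with $q_*=1$. In the
\emph{uniform setting}, $q$ ranges over a bounded subset of $C^\infty$ and $h$
over a compact subset of $(0,\infty)$. Define the weights
\[
\ell=\ell(h)=\log(2+1/h),\qquad \sigma=\sqrt{h\ell},\qquad
\eta=\frac{\eps\ell}{\sigma},\qquad
w=1+\frac1{\ell\,(|\cos2\theta|+\sqrt h)} .
\]
Note that $\int_0^{2\pi}w\,d\theta\le C$. We write $f=\cO(m)$ if
$|\sigma^ih^j\partial_s^i\partial_h^jf|\le C_{ij}m$ for all $i,j\ge0$. No
derivatives in $\theta$ are taken.

In the singular setting we work in
$\cU=\{0<h<C_0,\ 1-q(s)<C_0\sigma^2\}$, with $C_0$ large and fixed. In the
uniform setting $\ell,\sigma,w\asymp1$ and $\eta\asymp\eps$, and the first
statement of the next lemma follows from compactness.

\begin{lem}\label{symbol}
In $\cU$ we have $\sigma r_s,\,hr_h=\cO(w\sigma^2)$, $T\asymp\ell$ and
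$-T_h\asymp1/h$. Moreover $A(h,1)-A_*\asymp\sigma^2$, and $A_a\asymp1$ for
$\frac12\le a\le1$ and $0<h<C_0$.
\end{lem}

\begin{proof}
Only small $h$ needs attention. In $\cU$ we have
$|D-\cos2\theta|\le C\sigma^2=o(\sqrt h)$, so $W\asymp|\cos2\theta|+\sqrt h$.
With \eqref{AT}, this gives the estimates for $T$, $T_h$ and $A(h,1)$.

Each application of $h\partial_h$ or $\sigma^2\partial_a$ to $W^2$ leaves a
quantity $O(W^2)$, because $\sigma^2\le CW$. So these operators preserve the
bounds $r_h=O(1/W)$ and $r_a=O(1)$. For $r_a$, use the second formula away from
$\sin\theta=0$; near $\sin\theta=0$ the function $r$ is smooth. Since
$q'^2\le C(1-q)$, we have $|\sigma^iq^{(i)}|\le C\sigma^2$ for $i\ge1$. The
chain rule now bounds all the weighted derivatives of $r$ by
$C(\sigma^2+h/W)\le Cw\sigma^2$.

Finally, for $\frac12\le a\le1$ we have $0\le r_a\le C$, and $r_a\ge\frac12$
where $D\le0$. Thus $A_a\asymp1$.
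\end{proof}

\subsection{Averaging near the separatrix}

\begin{lem}\label{average}
Fix $N\ge4$. Where $\eta$ is small, there is a symplectic change of the
variables $(s,h)$ that transforms the Hamiltonian $\eps r$ of \eqref{slow} into
\[
\frac{\eps}{2\pi}\bigl(K(s,h)+E(\theta,s,h)\bigr),\qquad
K=A(h,q(s))+\cO(\sigma^2\eta^2),\qquad E=\cO(w\sigma^2\eta^N).
\]
It has period $\pi$ in $\theta$, commutes with $s\mapsto s+1$, and is the
identity for $\theta\in\pi\mZ$. It moves $s$ by $\cO(\sigma\eta)$ and $h$ by
$\cO(h\eta)$. Where $h\asymp1$, all derivatives of $E$, including those in
$\theta$, are $O(\eps^N)$.
\end{lem}

\begin{proof}
Let $\Psi^u$ be the flow, at fixed $\theta$, of
$\chi=\sum_{j=1}^N\eps^j\chi_j$. The map $\Psi^1$ transforms $\eps r$ into
\[
\eps r\circ\Psi^1-\int_0^1\partial_\theta\chi\circ\Psi^u\,du .
\]
In its Lie expansion the coefficient of $\eps^j$ is
$F_j-\partial_\theta\chi_j$. Here $F_1=r$ and
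$F_2=\{r-\frac12\partial_\theta\chi_1,\chi_1\}$. In general $F_j$ is a
combination of iterated Poisson brackets of one factor $r$ or
$\partial_\theta\chi_i$ with factors $\chi_i$, where $i<j$. Let $\bar F_j$ be
the mean over $\theta$, and put
\[
\chi_j=\int_0^\theta(F_j-\bar F_j)\,d\theta,\qquad
K=2\pi\sum_{j=1}^N\eps^{j-1}\bar F_j .
\]
A bracket involves only derivatives and costs a factor $1/(\sigma h)$, while
$\eps\sigma^2/(\sigma h)=\eta$. Integration in $\theta$ removes the weight $w$.
By lemma \ref{symbol} and induction,
\[
\eps^{j-1}F_j=\cO(w\sigma^2\eta^{j-1}),\qquad
\eps^{j-1}\chi_j=\cO(\sigma^2\eta^{j-1}),
\]
where for $j=1$ only derivatives of positive order are estimated.

This gives the bounds on $\Psi^u$. In particular, the flow stays in a slightly
larger set $\cU$ and changes the weights by bounded factors. Taylor's formula
expresses the remainder through finitely many brackets of order at least $N+1$
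in $\eps$, composed with $\Psi^u$. Each has only one factor carrying the weight
$w$, which proves the bound on $E$. Finally, $r$ is even in $\theta$, so
$\chi_1$ and $F_2$ are odd and $\bar F_2=0$.
\end{proof}

We next straighten the flow of $K$. Let $d(s)$ be the distance from $s$ to
$\{q=q_*\}$. For $0<\rho\le1$ we consider two ranges of $s$ and of the value
$k$ of $K$:
\begin{enumerate}
\item[(I)] $k-A_*\asymp\rho^2$, and $s$ lies in a bounded interval;
\item[(II)] $k-A_*=o(\rho^2)$, and $s$ lies in an interval on which
$d(s)\ge\rho$.
\end{enumerate}
The uniform setting is range (I) with $\rho=1$. Put $\ell_0=\ell(\rho)$ and
$\eta_0=\eps\ell_0/\rho$, and suppose that $\eta_0\to0$.

By lemma \ref{symbol}, the level $h_0(k,q(s))$ has $\sigma\asymp\rho+d(s)$, so
it lies in $\cU$. As $\ell\asymp\ell(\sigma)$, we have for each integer $i$
\begin{equation}\label{weights}
\eta\le C\eta_0\frac{\rho}{\sigma},\qquad
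\int\frac{ds}{\sigma^2\ell^{\,i}}\le\frac{C}{\rho\,\ell_0^{\,i}} .
\end{equation}
In range (I), the integral over a period has a matching lower bound.

Since $K_h\asymp\ell$, the equation $K=k$ has a solution
$h(k,s)=h_0\cdot(1+O(\eta^2))$. Its derivatives with respect to
$\sigma^2\partial_k$ and $\sigma\partial_s$ are $O(h)$, and
$h_k=\nu(k,q(s))+O(\eta^2/\ell)$. For a base point $s^\circ$, define
\[
\psi(k,s)=2\pi\lambda\int_{s^\circ}^sh_k\,ds,\qquad
\varpi(k)=\lambda\int_0^1h_k\,ds ,
\]
the latter in range (I). By \eqref{weights},
\begin{equation}\label{psi}
\psi=2\pi\lambda\int_{s^\circ}^s\nu(k,q)\,ds+O(\eta_0),\qquad
(\rho^2\partial_k)^j\psi=O(1/\eta_0)\quad(j\ge1).
\end{equation}
In particular $\varpi(k)=\lambda\Omega(k)+O(\eta_0)$.

\begin{lem}\label{transport}
In either range, and in the coordinates $(\psi,k/\rho^2)$, the flow from time
$\theta$ to time $\theta_1$ is the translation by $(\theta_1-\theta,0)$, up to
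an error $O(\eta_0^{N-1})$ in every $C^l$ norm.
\end{lem}

\begin{proof}
The equations are $d\psi/d\theta=1+E_k$ and $dk/d\theta=-E_\psi$. We have
\[
\partial_\psi=\frac{\eps}{2\pi h_k}\,\partial_s,\qquad
\rho^2\partial_k|_\psi=\rho^2\partial_k|_s-\rho^2\psi_k\,\partial_\psi .
\]
Here $\eps/h_k=O(\sigma\eta)$ and $\rho^2\psi_k=O(1/\eta_0)$, and both bounds
are preserved by $\sigma\partial_s$ and $\rho^2\partial_k|_s$. Since
$\eta\le C\eta_0$, the perturbing vector field and its derivatives in the
stated coordinates are $O(w\rho^{-2}\sigma^2\eta^N)$.

A half turn advances $s$ by an amount comparable to $\sigma\eta$, and changes
the weights by bounded factors. So the integral of this bound along an orbit is
at most
\[
C\int\rho^{-2}\sigma^2\eta^N\frac{ds}{\sigma\eta}
\le C\eta_0^{N-1}\int\Bigl(\frac\rho\sigma\Bigr)^{N-3}\frac{ds}\sigma
\le C\eta_0^{N-1}.
\]
Thus $k$ stays in its range, and Gronwall's inequality for the variational
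equations finishes the proof.
\end{proof}

\subsection{Existence of tori}\label{exist}

We use R\"ussmann's form of the twist theorem \cite{Rus}; see also the main
theorem of \cite{HLL} with one frequency.

\begin{quote}
For $\tau>1$ and an integer $l>2\tau+1$ there is $c>0$ with the following
property. Let $\omega\in DC(\gamma,\tau)$ with $\gamma<\frac12$, and consider a
map $(\vartheta,v)\mapsto(\vartheta+\omega+v+f,\,v+g)$ of $\mR/\mZ\times\mR$ with
$\|f\|_{C^l}+\|g\|_{C^l}\le c\gamma^2$. Suppose that every closed curve winding
once around the annulus $|v|<\gamma$ meets its image. Then this annulus
contains an invariant curve $\xi\mapsto(\xi+u(\xi),v(\xi))$, with $u,v$
continuous and periodic, on which the map acts as $\xi\mapsto\xi+\omega$.
\end{quote}

Such a curve is a Jordan curve. A double point would, by density of orbits,
give a nontrivial period of the parametrization, which has degree one.

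Work in range (I) with $\rho^2\ge B\eps^2L^3$, where $B$ will be chosen after
$N$. Then $\ell\eta^2\le C/B$. Since $(K-A)_{hh}=O(\ell\eta^2/h)$, a large $B$
gives $-K_{hh}\asymp1/h$, and so $h_{kk}\asymp1/(\sigma^2\ell^2)$. By
\eqref{weights},
\begin{equation}\label{twist}
\rho^2\varpi'(k)\asymp\frac1{\eta_0\ell_0}\ge c\eta_0,\qquad
\eta_0\le CL^{-1/2}.
\end{equation}

Let $\omega=\varpi(k_0)$ be Diophantine as in the theorem. By \eqref{twist},
$\omega\in DC(\eta_0^3,\tau)$. Choose $s^\circ$ where $h\asymp1$, and consider
the return map of the section $s=s^\circ$ in the averaged variables. The return
time $\theta_1$ and the new value $k_1$ are determined by
$\psi=2\pi\varpi(k_1)$. Differentiating the flow in its initial or final time
involves $\theta$-derivatives of $E$ only at the section, where they are
$O(\eps^N)$. So the error in lemma \ref{transport} may also be differentiated
in $\theta$ and $\theta_1$.

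Take $\vartheta=\theta/2\pi$ and $v=\varpi(k)-\omega$ as coordinates. By
\eqref{psi}, \eqref{twist} and the implicit function theorem, the return map on
$|v|\le2\eta_0^3$ has the form above, with
\[
\|f\|_{C^l}+\|g\|_{C^l}=O(\eta_0^{N-C_l}),
\]
where $C_l$ does not depend on $N$. Cutting off $f$ and $g$ outside
$|v|\le\eta_0^3$ only changes $C_l$. For large $N$ the smallness condition
therefore holds with $\gamma=\eta_0^3$.

Sliding along orbits conjugates the return map to a restriction of the
Poincar\'e map of \eqref{sys}. That map preserves area and fixes the origin, so
the intersection property holds. We obtain a KAM torus of frequency $\omega$.
It is noncentral, because $H>0$ on it. It remains to see which frequencies have
been covered.

\emph{Arbitrary $q$.} Fix a small $\delta>0$. The uniform setting covers
$\Omega_*+\delta\le\omega/\lambda\le1/\delta$, uniformly for $q$ in a bounded
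set. If $\omega>\lambda/\delta$, write $\lambda^2q=\lambda_1^2q_1$ with
$\lambda_1=\delta\omega$. The profiles $q_1$ form a bounded set independent of
$\delta$, so this case reduces to the previous one. This proves (a) with
$e=o(\lambda)$.

\emph{Nondegenerate $q$ with $q_*=1$.} Lemma \ref{symbol} and \eqref{weights}
give $\Omega'(A_*+\rho^2)\le C/(\rho\ell_0^2)$, and hence
\[
\varpi(A_*+\rho^2)\le\lambda\Omega_*+C\lambda\rho/\ell_0^2+C\eta_0 .
\]
At $\rho^2=B\eps^2L^3$ both error terms are $O(L^{-1/2})$. By continuity of
$\varpi$, part (a) holds with $e=CL^{-1/2}$.

\emph{The case $q_*<0$.} Here $r$ is smooth across $h=0$ and vanishes there, so
all $F_j$ and $\chi_j$ vanish there too. The whole construction applies down to
$k=0$, with $\eta_0=\eps$ and all other weights equal to one, and it preserves
$h=0$. Since $\varpi(0)=\lambda\Omega_*+O(\eps)$, part (a) follows again.

\begin{proof}[Proof of corollary \ref{cor}]
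Take $\lambda=\sqrt{12}\,\omega$. Then $|q|\le1$ on the strip, so $q$ is bounded
in $C^\infty$ and $A_*\le\frac83$. A frozen orbit of amplitude $X$ satisfies
$y^2=\frac12(X^2-x^2)(X^2+x^2-2a)$. If $a\le1$ and $X^2>2$, it encloses the
figure eight of area $\frac83$. So $x^2-a\le3$ on the orbits that define
$\Omega_*$. Sturm comparison gives
$\Omega_*\le\sqrt3/(2\pi)<1/\sqrt{12}=\omega/\lambda$, and the uniform setting
applies.
\end{proof}

\subsection{The shape of an arbitrary torus}

The next lemma is Birkhoff's graph theorem \cite[Ch.~I]{Her}, with rays in the
role of vertical lines. We include a proof by angles between pairs of points,
in the spirit of \cite{LeC}.

\begin{lem}\label{graph}
Each curve $\Gamma_s$ of an invariant torus meets each ray from the origin
exactly once. Consequently every orbit on the torus satisfies
\begin{equation}\label{rot}
|\theta(t+p\lambda)-\theta(t)-2\pi p\omega|<2\pi\qquad(p\in\mZ).
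\end{equation}
\end{lem}

\begin{proof}
For two nonzero solutions,
$x_1y_2-x_2y_1=2\sqrt{r_1r_2}\sin(\theta_1-\theta_2)$ has derivative
$x_1x_2(x_1^2-x_2^2)$. Suppose that they lie on one ray at time $t_0$, with
$r_2>r_1$. Then $x_2/x_1>1$ for $t\neq t_0$ near $t_0$. So $\theta_2-\theta_1$
passes from negative to positive values: \emph{the outer solution overtakes the
inner one.}

Lift to the plane with coordinates $(\theta,\log r)$. Consider pairs $(z,z')$
with $z$ in the lifted interior and $z'$ in the lifted exterior of $\Gamma_s$.
Both sets are simply connected. So the angle $\alpha$ from the upward vertical
to $z'-z$, counted towards increasing $\theta$, has a continuous determination
with $|\alpha|<\pi/2$ when $z'$ is higher than all of $\Gamma_s$. It is
continuous and periodic in $s$. Along the flow, $\alpha$ can meet a multiple of
$\pi$ only by crossing it upwards.

By the Schoenflies theorem, every $z'$ can be moved above $\Gamma_s$ along an
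exterior path of uniformly bounded horizontal extent. So $|\alpha|<\pi$ when
$z$ and $z'$ are far apart horizontally. Modulo deck translations, the set
$\{|\alpha|>\pi\}$ therefore has finite measure for the invariant product
measure $(dr\,d\theta)^2$.

Suppose that two points of $\Gamma_s$ lie on one ray. Move the outer one
slightly into the interior and the inner one slightly into the exterior.
Overtaking persists, so for an open set of pairs $\alpha$ crosses an odd
multiple $n\pi$. If $n>0$, this open set enters the forward invariant set
$\{\alpha>n\pi\}$, whose measure is finite and periodic in time. That is
impossible. If $n<0$, use $\{\alpha<n\pi\}$ and reverse time.

The Poincar\'e map thus induces a circle homeomorphism in $\theta$, and
\eqref{rot} is the usual estimate for its rotation number.
\end{proof}

\begin{lem}\label{limit}
Take noncentral tori along a sequence $\eps\to0$, with $\eps\omega$ bounded.
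Then the tori are uniformly bounded. Along a subsequence their areas tend to
some $k\ge A_*$, $H-h_0(k,q(s))\to0$ uniformly on them, and
$\eps\omega\to\Omega(k)$. If $q_*=1$ and $d(s)\to0$, the points $(\pm1,0)$
eventually lie inside $\Gamma_s$.
\end{lem}

\begin{proof}
Since $|dH/ds|\le C(H+C)$, a large energy stays large for a whole period. A
half turn at large energy $h$ takes time $O(h^{-1/4})$. So \eqref{rot} bounds
the tori, and we may assume that their areas tend to some $k$.

Let $X$ be a Hausdorff limit of curves $\Gamma_{s_\eps}$ with $s_\eps\to s$, and
put $a=q(s)$. The set $X$ is connected and meets every closed ray. Under the
frozen flow, two distinct nonzero points of $X$ never lie on one ray, since the
overtaking would persist and contradict lemma \ref{graph}. The mean rate of
rotation about the origin is $1/T$ for $h>0$, which is strictly increasing in
$h$. It is zero at nonzero points with $H\le0$. Hence $X$ lies either in one
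level $H=h>0$ or in $\{H\le0\}$.

Suppose that $X$ meets an open well, that is, a component of $\{H<0\}$. Then it
has two points there. Along their orbits the functions
$p_i=y_i/x_i=\frac d{dt}\log|x_i|$ are periodic with mean zero. Their
difference is almost periodic, has mean zero and never vanishes, which is
impossible. So in all cases $X$ lies in one level $H=h\ge0$.

If $h>0$, then $k=A(h,a)>\Sigma(a)$. If $h=0$, each well ends up inside or
outside the curves, so $k\in\{0,\frac12\Sigma(a),\Sigma(a)\}$. This holds for
every $s$, and $q$ is not constant, so $0<k<A_*$ is impossible.

If $k=0$, then $X=\{0\}$. Indeed, a point $z\ne0$ of $X$ on the separatrix would
force the well containing $z/2$ to be inside, by lemma \ref{graph}. For $q_*>0$
the tori would then be central. Thus $k\ge A_*$ and $h=h_0(k,a)$, and both
wells are inside.

Finally, $\dot\theta=D+2r\sin^4\theta$ is smooth up to $r=0$. On a frozen level
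$h\ge0$, the angle advances in time $t_1$ by $2\pi\nu t_1$, up to an error of
$2\pi$. Divide the period into intervals of length $t_1$, let $\eps\to0$, and
then let $t_1\to\infty$. By \eqref{rot}, $\eps\omega\to\Omega(k)$.
\end{proof}

This proves (b) with $e=o(\lambda)$. For the sharp statement we use the
following observation.

\begin{lem}\label{outer}
If each torus of a sequence carries an orbit in range (I), with $\eta_0\to0$,
then $\liminf(\omega-\lambda\Omega_*)\ge0$.
\end{lem}

\begin{proof}
Fix $p$, and follow the orbit from $s^\circ$ to $s^\circ+p$ in the averaged
variables, where $h\asymp1$ at $s^\circ$. By lemma \ref{transport}, $\theta$
advances by $2\pi p\varpi(k_1)+o(1)\ge2\pi p\lambda\Omega_*-o(1)$, where $k_1$
is the final value of $k$. The elapsed time is $p\lambda+O(1)$, with a constant
independent of $p$. So \eqref{rot} gives
$\liminf(\omega-\lambda\Omega_*)\ge-C/p$.
\end{proof}

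If $q_*<0$, the same argument applies to every bounded sequence of tori, which
proves (b) with $e\to0$. From now on $q_*=1$ and $q$ is nondegenerate.

\subsection{Passage through a maximum}

We need a separatrix map (compare \cite{Chi}) for the moment at which the
separatrix stops. Measure $t$ from a global maximum of $q$, and let $b=2|q''|$
there. A \emph{crest} is a point with $y=0$ and $|x|>1$, and a \emph{zero} is a
point with $x=0$. For a crest at time $t_*$, put
\[
h_\pm=H(t_*)+\tfrac12b\eps^2(\log2\pm t_*).
\]

\begin{lem}\label{passage}
There is $\kappa>0$ such that the following hold as $\eps\to0$, for zeros and
crests at times of modulus at most $L^2$.
\begin{enumerate}
\item[(i)] A zero at time $t$ with energy $h\in[\eps^2L^{-2},\eps^2L^2]$ lies
between two consecutive crests, at times
$t\pm\frac12\log(16/h)+O(\eps^\kappa)$. Both $h_+$ of the first crest and $h_-$
of the second equal $h+O(\eps^{2+\kappa})$.
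\item[(ii)] A crest with $2\eps^2L^{-2}\le h_+\le\frac12\eps^2L^2$ is followed
by a zero related to it as in (i). A crest with $H=o(1)$ and
$h_+\le-\eps^2L^{-2}$ is followed, within time $O(L)$, by a point with $y=0$
and $0<|x|<1$.
\end{enumerate}
Statement (ii) also holds backwards in time, with $h_-$.
\end{lem}

\begin{proof}
For $|t|\le3L^2$ we have $q=1+O(\eps^2L^4)$ and
$\dot H=\frac14b\eps^2\bigl(t+O(\eps t^2)\bigr)x^2$. Take a crest with $x>0$ and
$|H|\le\eps^{3/2}$, and put $v=t-t_*$. If $\kappa$ is small, Gronwall's
inequality shows that $x$ is within $\eps$ of $\sqrt2\operatorname{sech}v$ in
$C^1$ for $0\le v\le v_0=2\kappa L$. The integrals of $\operatorname{sech}^2v$
and $v\operatorname{sech}^2v$ over $(0,\infty)$ are $1$ and $\log2$. So at
$v_0$,
\[
y<0,\qquad x=x_0=2\sqrt2\,e^{-v_0}(1+O(\eps^{2\kappa})),\qquad
H=h_++O(\eps^{2+3\kappa}).
\]
The last estimate persists while $|x|\le x_0$ and $v\le L^2$.

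If $h_+\ge\frac12\eps^2L^{-2}$, then $y^2=(2h_++x^2)(1+O(\eps^{2\kappa}))$ during
this stage. So $x$ vanishes at
\[
v=v_0+(1+O(\eps^{2\kappa}))\operatorname{arsinh}\frac{x_0}{\sqrt{2h_+}}
=\tfrac12\log(16/h_+)+O(\eps^\kappa).
\]
Conversely, starting from a zero as in (i), we have
$y^2=2h+x^2(1+O(\eps))-x^4/2$ as long as $y\ne0$. So a crest with
$|H|\le\eps^{3/2}$ is reached in time $O(L)$ in either direction, and the
computation above applies to it. This proves (i) and the first half of (ii).

If $h_+\le-\eps^2L^{-2}$, the energy estimate keeps $x\ge\eps/L$ while $y<0$ and
$v\le L^2$. The same is true if $H(t_*)<-\eps^{3/2}$, since then $H<-\eps^2$
throughout. In both cases the solution reaches $x=\frac12$ with $y<0$ in bounded
time. After that $\ddot x\ge x/2$, which forces $y$ to vanish within time
$O(L)$.
\end{proof}

Let $s_j$, $j\in\mZ$, be the global maxima in increasing order, with $s_0=0$,
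and let $b_j=2|q''(s_j)|$. Define $\Lambda\sim2L$ by
$\Lambda=\log(16/(\eps^2\Lambda))$, and put
\[
\beta=1/\Lambda,\qquad Z=\lfloor L^{1/20}\rfloor,\qquad
\Theta(s)=2\lambda\int_0^s\nu(A_*,q)\,ds,\qquad \Theta_j=\Theta(s_j).
\]
We number the zeros of a solution consecutively. \emph{Window $j$} consists of
the indices $n=\lfloor\Theta_j\rfloor+i$ with $|i|\le Z$, and we call $(j,i)$
the \emph{label} of $n$. For such $n$ let
\[
U_n(J,\phi)=J+\tfrac12b_j(n-\Theta_j+\phi)^2 .
\]
The crest between the indices $n$ and $n+1$ has a \emph{state} $z=(J,\phi)$,
with \emph{phase} $\phi$. With time measured from $s_j$, it is defined by
\[
t_*=\Lambda(n+\tfrac12-\Theta_j+\phi),\qquad
h_-=\eps^2\Lambda\,U_n(z),\qquad h_+=\eps^2\Lambda\,U_{n+1}(z).
\]
The last two equations are equivalent, because $h_+-h_-=b_j\eps^2t_*$.

Suppose that we reach the index $n$, from either side, in a bounded state $z$.
Put $u_n=U_n(z)$, and call $n$ \emph{critical} if $|u_n|\le\beta^2$. If
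$u_n>\beta^2$, lemma \ref{passage} shows that the states before and after $n$
are related, up to $O(\eps^{\kappa/2})$, by
\begin{equation}\label{step}
(J,\phi)\mapsto\bigl(J-b_j(n-\Theta_j+\phi)a_n-\tfrac12b_ja_n^2,\ \phi+a_n\bigr),
\qquad a_n=-\beta\log u_n .
\end{equation}
Here $a_n=O(\beta\log L)$. So all such steps in one window change the state by
$O(Z^2\beta\log L)=o(1)$ in total.

\begin{lem}\label{transition}
The state after the last index of window $j$, if bounded, is carried to the
state before the first index of window $j+1$ by a polynomial map $\cT_j$, up to
an error $O(\beta^2)$. The degree of $\cT_j$ is bounded. Along a subsequence,
$\cT_j$ converges to a translation $(J,\phi)\mapsto(J+c_j,\phi)$.
\end{lem}

\begin{proof}
Use range (II) between $s_j$ and $s_{j+1}$, with $\rho=\eps\Lambda Z/2$ and
$N=50$. Then $\eta_0\asymp1/Z$. Take the midpoint as base point, and add a
constant to $\psi$ so that $\psi=\pi\Theta$ there.

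Let $n$ be the last index of window $j$. By lemma \ref{passage}, up to errors
that are powers of $\eps$, the zero $n$ has coordinates
\[
h=\eps^2\Lambda u,\quad s=s_j+\eps\Lambda\hat t,\qquad\text{where}\quad
u=U_n(z)\asymp Z^2,\quad \hat t=n-\Theta_j+\phi+\tfrac12\beta\log u .
\]
At the first index of window $j+1$ the same formulas hold, with $j+1$ for $j$
and the opposite sign in the last term. The averaging transformation is the
identity at zeros. At each of the two indices we thus have a chart
\[
z\mapsto(\hat k,\hat\psi)=
\Bigl(\frac{K-A_*}{2\eps^2\Lambda^2},\ \frac\psi\pi-n\Bigr).
\]

We first find the limits of these charts. For $a$ near $1$ and small $h$, the
classical expansion $T=2a^{-1/2}\log(1/h)+O(1)$ gives
$A=\Sigma(a)+2a^{-1/2}h\log(1/h)+O(h)$. Hence
\[
\frac{A-A_*}{2\eps^2\Lambda^2}
=u-\tfrac12b_j\hat t^{\,2}+O(\beta Z^2\log Z)=J+o(1).
\]
By lemma \ref{average}, $(K-A)/(\eps\Lambda)^2=\cO(1)$. So this quantity is
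bounded, and it varies by $O(1/Z)$ over bounded sets of states. In particular
$k-A_*=O(\rho^2/Z^2)$, so we are indeed in range (II), and \eqref{psi} gives
$\psi/\pi=\Theta(s)+O(1/Z)$. The expansion of $T$ also gives
$d\Theta/d\hat t=1+O\bigl(\beta(\log L+|\log|\hat t||)\bigr)$ for
$|\hat t|\le2Z$. Therefore $\Theta(s)=\Theta_j+\hat t+o(1)$ and
$\hat\psi=\phi+o(1)$. Along a subsequence, each chart converges locally
uniformly to a translation in $J$.

Now use the scaled variables $(J/Z^2,\phi/Z)$ and $(\hat k/Z^2,\hat\psi/Z)$. In
these, the weighted estimates on $K$ and $\psi$ say that the charts have
bounded derivatives of every positive order. In the original variables, the
derivatives of order $l$ are therefore $O(Z^{2-l})$. Taking $l=2$ shows that
the convergence holds in $C^1$. The Jacobian determinant then tends to one, and
it is unchanged by the scaling. So the inverse charts obey the same bounds, and
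so does the first chart followed by the inverse of the second.

By lemma \ref{transport}, the flow preserves $(\hat k,\hat\psi)$ up to
$O(Z^{3-N})=O(\beta^2)$. We may therefore take for $\cT_j$ the Taylor polynomial
of degree $50$ of this composition.
\end{proof}

\subsection{Orbits with two critical indices}

Pass to a subsequence along which each $\cT_j$ and the fractional part of each
$\Theta_j$ converge. Limits involving an index are taken with its label fixed.

\begin{lem}\label{count}
Fix the labels of two indices $n_-<n_+$. After passing to a subsequence, there
is a countable set $\mathcal N\subset\mR$ with the following property. Suppose
that for each $\eps$ a solution has bounded states between $n_-$ and $n_+$,
that both indices are critical, and that \eqref{step} applies at all window
indices between them. If its phase $\xi$ just after $n_-$ tends to $\zeta$,
then $\zeta\in\mathcal N$.
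\end{lem}

\begin{proof}
\emph{Step 1: leading order.} Take the point of $\{U_{n_-}=0\}$ with phase
$\xi$, which is within $\beta^2$ of the state after $n_-$. Applying only the
maps $\cT_j$ to it, we get a state $z_j(\xi)=(J_j(\xi),\phi_j(\xi))$ in each
window. For $n$ in window $j$, put $Q_n=U_n\circ z_j$. These are polynomials of
bounded degree. They converge, with $\phi_j(\xi)\to\xi$ and $Q_n\to\bar Q_n$.
By \eqref{step}, uniformly over the window indices,
\begin{equation}\label{rough}
u_n=Q_n(\xi)+O(Z^3\beta\log L).
\end{equation}

Call $n$ \emph{flat} if $\bar Q_n\equiv0$. Two of the polynomials $\bar Q_n$
from one window differ by a polynomial of degree one. So each window has at
most one flat index. Since $n_-$ is flat, $\bar Q_{n_-+1}$ has degree one.

Put the zeros of all nonflat $\bar Q_n$ into $\mathcal N$. If
$\zeta\notin\mathcal N$, then \eqref{rough} shows that $n_+$ is flat and that
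$\zeta$ lies in the open set
\[
\mathcal V=\{\bar Q_m>0\text{ for all nonflat }m\text{ between }n_-\text{ and }n_+\}.
\]

\emph{Step 2: the next order.} Let $n\in(n_-,n_+]$ be flat. Expand $u_n$ in the
numbers $a_m$, over the window indices $n_-<m<n$. The quadratic remainder is
$O(Z^4\beta^2\log^2L)$, so
\begin{equation}\label{expand}
u_n=Q_n(\xi)-\beta\sum_mP_m(\xi)\log u_m+o(\beta).
\end{equation}
To describe $P_m$, let $m$ have label $(j,i)$. Let $G_j$ be $U_n$ composed with
the maps $\cT$ that lead from window $j$ to the window of $n$. Then
$Q_n=G_j\circ z_j$ and $\partial_JG_j\to1$. By \eqref{step},
$P_m=(\partial_\phi G_j-\partial_\phi U_m\,\partial_JG_j)\circ z_j$. This is a
polynomial of bounded degree with coefficients $O(1+|i|)$, and the chain rule
gives
\begin{equation}\label{P}
\phi_j'P_m=Q_n'-(\partial_JG_j\circ z_j)\,Q_m' .
\end{equation}
In particular $P_m\to-\bar Q_m'$.

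\emph{Step 3: the nonflat terms.} For nonflat $m$, the numbers $Q_m(\xi)$ have
a common positive lower bound. By \eqref{rough}, replacing $u_m$ by $Q_m(\xi)$
in these terms changes \eqref{expand} by $O(Z^5\beta^2\log L)=o(\beta)$.

For $i\ne0$ write $Q_m=\frac12b_ji^2(1+p_1/i+p_2/i^2)$, where $p_1$ and $p_2$
are convergent polynomials that do not depend on $i$. Put
\[
\Pi_m=\log(\tfrac12b_ji^2)+p_1/i+(p_2-\tfrac12p_1^2)/i^2,
\]
and put $\Pi_m=0$ if $i=0$. Let $\bar\Pi_m$ be its limit. For large $|i|$ we
have $P_m(\log Q_m-\Pi_m)=O(i^{-2})$, uniformly on compact subsets of
$\mathbb C$. With sums over the nonflat $m\in(n_-,n)$, define
\[
\tilde Q_n=Q_n-\beta\sum P_m\Pi_m,\qquad
\Phi_n=\sum\bar Q_m'\,(\log\bar Q_m-\bar\Pi_m).
\]
The first is a polynomial of bounded degree. The second is an infinite series,
analytic on $\mathcal V$. By dominated convergence, \eqref{expand} becomes
\begin{equation}\label{fine}
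u_n=\tilde Q_n(\xi)+\beta\Phi_n(\zeta)
-\beta\sum_{m\text{ flat}}P_m(\xi)\log u_m+o(\beta).
\end{equation}

\emph{Step 4: $\Phi_n$ is not a polynomial on any component of $\mathcal V$.}
The complex zeros of the $\bar Q_m$ form a discrete set, and $\Phi_n$ continues
analytically along every path that avoids it. Let $\xi_0$ be the zero of
$\bar Q_{n_-+1}$, and let $o_m$ be the order of vanishing of $\bar Q_m$ at
$\xi_0$. A loop around $\xi_0$ alone adds $2\pi\sqrt{-1}$ times the derivative
of the finite sum $\sum o_m\bar Q_m$. This sum vanishes at $\xi_0$ and is
positive on $\mathcal V$, so its derivative is not identically zero. Thus the
continuation of $\Phi_n$ is multivalued.

\emph{Step 5: induction over the flat indices.} Fix a norm on the polynomials
of the degrees that occur, and put $d_n=\|\tilde Q_n\|+\beta$. Since
$\|\tilde Q_n-Q_n\|\le\beta Z^3$, we have $\beta\le d_n\to0$. Along a
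subsequence, which does not depend on the solutions considered,
$(\tilde Q_n+\beta\Phi_n)/d_n$ converges to a function $g_n$. It is a polynomial
plus a multiple of $\Phi_n$, and these are not both zero. By step 4, $g_n$ has
only isolated zeros in $\mathcal V$. Add these zeros to $\mathcal N$, for each
of the finitely many flat $n$.

Let $\zeta\notin\mathcal N$. We claim that $u_n/d_n\to g_n(\zeta)\ne0$ for every
flat $n\in(n_-,n_+]$. Suppose this is known for the flat $m\in(n_-,n)$. Then
$u_m\asymp d_m$, and \eqref{P} gives
\[
\beta\,|P_m(\xi)\log u_m|\le C\beta\,(d_n+d_m+\beta Z^3)\,|\log d_m|=o(d_n),
\]
because $|\log d_m|\le\log\Lambda$ and $d_m\log d_m\to0$. The claim now follows
from \eqref{fine}. For $n=n_+$ it contradicts
$|u_{n_+}|\le\beta^2=o(d_{n_+})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

It remains to prove (b) with $e\to0$ when $q_*=1$. Suppose that there are
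$\delta>0$ and noncentral tori, along a sequence $\eps\to0$, with
$\omega\le\lambda\Omega_*-\delta$. Lemma \ref{limit} applies with $k=A_*$.
Together with lemma \ref{graph}, it shows that near a global maximum every
point of the torus with $y=0$ is a crest with $H=o(1)$. By lemma
\ref{passage}(ii), the case $u_n<-\beta^2$ never occurs on the torus.

For each $\xi\in[0,1]$, take the orbit on the torus that crosses the positive
$x$-axis at $t=\Lambda(\frac12+\xi)$. Place this crest between the indices $0$
and $1$. Its state is $(J,\xi)$, and $J$ is bounded below since
$u_1\ge-\beta^2$.

The values $J$ are also bounded above. Otherwise, along a subsequence, the
energy $h$ of such a crest would satisfy $h/(\eps^2L)\to\infty$. Then
$\eta\to0$ and $1-q=o(\sigma^2)$ at the crest, so $K-A_*\asymp\sigma^2$. The
orbit would be in range (I) with $\eta_0\to0$, contrary to lemma \ref{outer}.

Fix a large integer $p$. Follow the orbit forward, by \eqref{step} and lemma
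\ref{transition}, until it reaches a critical index or completes the window
with $s_j=p$. Its states stay bounded and its phase stays $\xi+o(1)$. If it met
no critical index, it would have $\Theta_j+O(1)=2p\lambda\Omega_*+O(1)$ zeros in
time $p\lambda$, with an absolute constant. By \eqref{rot} this would give
$\omega\ge\lambda\Omega_*-C/p$, which is false once $p>C/\delta$. The same
argument applies backwards.

So each $\xi\in[0,1]$ determines a pair of nearest critical indices
$n_-\le0<n_+$. Because the states are bounded, their labels lie in a finite set
independent of $\eps$. This divides $[0,1]$ into a bounded number of sets, one
for each pair of labels. Along a subsequence, the closures of the nonempty ones
converge in the Hausdorff metric, and the limits cover $[0,1]$. By lemma
\ref{count}, each limit is countable. This contradiction proves the
theorem.\qed

\section{Summary and Conclusions}\label{conc}

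In a deep lattice, the invariant tori that surround the chaotic sea extend
inward to the area of the largest frozen separatrix, and no further. For a
nondegenerate lattice, the frequency at which they end is the mean frozen
frequency $\lambda\Omega_*$ at that area, up to an error that tends to zero.
This holds for all large depths, with no nonresonance condition on
$\lambda\Omega_*$.

Two questions remain. Our nonexistence proof uses compactness and gives no rate
for the $o(1)$ term. For degenerate lattices we have determined the threshold
only up to $o(\lambda)$.

\end{document}
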